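# Correlations of matrix elements and cross sections in quantum maps with random phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correlation function of photo-absorption cross sections is derived for maps that consist of a fixed subunitary matrix and independent random phases. We prove, with an explicit error bound, that it is a sum over the closed paths of the classical Markov chain and their time reverses. The essential condition is that the classical Green function be smaller than an inverse power of a logarithm. Independence of levels and matrix elements, mixing and uniform damping are not assumed. For the kicked rotator this gives the Lorentzian and its derivative down to widths of polylogarithmically many level spacings, and a different line shape in the diffusive regime. For algebraic trapping it gives a singularity whose exponent depends on the observable.

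## 1. Introduction

An absorption spectrum records both where the resonances lie and how strongly they couple to the initial state. When the resonances overlap, one expects its fluctuations to be computable from the classical dynamics. Here we prove this for a large class of quantum maps.

Fyodorov and Alhassid [1] found from random matrix theory that the correlation function is a Lorentzian plus its derivative with respect to the width. Eckhardt, Varga and Pollner [2] obtained these terms with a variable weight. They assumed equal widths, and matrix elements uncorrelated with each other and with the levels. Semiclassical derivations [3,4] bring in the classical motion, but rest on the diagonal approximation, as do the analogous formulas for quantum graphs [5].

Proofs are available for Wigner matrices [6], which have no classical dynamics. For the unweighted density of states they also exist for band matrices [7], for random quantum graphs at widths above $N^{-1/4}$ [8], and for randomly perturbed Anosov systems at times logarithmic in $\hbar$ [9]. In section 2 we prove the diagonal approximation for the weighted density of states of an arbitrary map with random phases. The proof needs no spectral gap and holds to within logarithms of the point where the approximation fails. It uses a martingale of Schur complements, an idea taken from the analysis of randomized Gaussian elimination [10].

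The kicked rotator of [2,4], with its kinetic phases made random, is treated in section 3. For slowly decaying correlations, [2] proposed a phenomenological form factor. In section 4 we derive the form factor of a map with algebraic trapping and compare the two. The limits of the result are stated in section 5.

## 2. Matrix element correlations for maps with random phases

We consider the map $DF$ on $N$ sites. The fixed matrix $F$ includes the damping, and $D={\rm diag}(d_j)$ has independent entries, uniform on the unit circle. For a real observable $A={\rm diag}(a_j)$ the weighted density of states is

$$\rho_A={\rm Tr}A+2\,{\rm Re}\,X_A,\qquad X_A={\rm Tr}\,A(G-1),\qquad G=(1-DF)^{-1}.\tag{1}$$

If $F=e^{i\phi-\eta}F_0$ with $F_0$ unitary, this is a sum of periodic Lorentzians of half width $\eta$, one for each eigenstate $\mu$ of $DF_0$, with weights $\langle\mu|A|\mu\rangle$. If $A$ projects on $m$ sites, it is the cross section for an incoherent sum of $m$ initial states.

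Let $\tilde F$ be a second matrix, for instance the same map at another energy, and let $B={\rm diag}(b_j)$ be a second real observable. A tilde marks quantities built from $\tilde F$ with the same phases. Since $X_A$ is a power series in the $d_j$ without constant term, the phase average gives

$$\langle\delta\rho_A\,\delta\tilde\rho_B\rangle=2\,{\rm Re}\,\langle X_A\tilde X_B^*\rangle .\tag{2}$$

We introduce the diffuson $\Theta$ and the Cooperon $\Phi$,

$$Y_{jk}=F_{jk}\tilde F_{jk}^*,\quad Z_{jk}=F_{jk}\tilde F_{kj}^*,\quad \Theta=\sum_{n\ge1}Y^n,\quad\Phi=\sum_{n\ge1}Z^n .\tag{3}$$

The diagonal approximation pairs each closed path with itself and, if it has at least three steps, with its reverse. It predicts for $\langle X_A\tilde X_B^*\rangle$ the value

$$\mathcal V=\sum_{n\ge1}\sum_{t=0}^{n-1}{\rm Tr}\,AY^tBY^{n-t}+\sum_{n\ge3}\sum_{t=0}^{n-1}{\rm Tr}\,AZ^tBZ^{n-t}.\tag{4}$$

Call a matrix $K$ with $\|K\|<1$ *$w$-regular* if all entries of $S+S^2+\cdots$ are at most $w$, where $S_{jk}=|K_{jk}|^2$. The classical walk then makes on average at most $w$ visits to any given site. We assume that $N$ is large and that

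$$F,\tilde F\ \text{are }\theta\text{-regular},\qquad \frac1N\le\theta\le L^{-18},\qquad L=\log\frac{N}{1-\max(\|F\|,\|\tilde F\|)}.\tag{5}$$

Under (5) we show that (4) is correct, with the error given in (24). Throughout, $w=L^5\theta$, and $\lesssim$ hides a constant.

**Elimination of sites.** Fix a set $J$ of one or two sites. Eliminate the others one at a time, in a uniformly random order independent of the phases. Starting from $K=F$, the elimination of site $p$ replaces $K$ by

$$K'_{jk}=K_{jk}+\xi K_{jp}K_{pk},\qquad \xi=\frac{d_p}{1-d_pK_{pp}},\qquad j,k\ne p .\tag{6}$$

By the Schur complement formula, $G$ restricted to the remaining sites always equals $(1-DK)^{-1}$. Also $\|K'\|\le\|K\|$. Indeed, if $y=Kx$ and $x_p=d_py_p$, deleting the $p$-th components gives $y'=K'x'$ and lowers $\|x\|^2$ and $\|y\|^2$ by the same amount.

During the elimination, $Y,Z,\Theta,\Phi$ are built from the current pair $K,\tilde K$. Over $d_p$, all positive powers of $\xi$ have mean zero, and $\xi\tilde\xi^*$ has mean $1/(1-Y_{pp})$. Let $\chi$ be $\xi\tilde\xi^*$ minus its mean. Then

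$$Y'_{jk}=Y_{jk}+\frac{Y_{jp}Y_{pk}}{1-Y_{pp}}+\Delta_{jk},\tag{7}$$

$$\Delta_{jk}=\xi K_{jp}K_{pk}\tilde K^*_{jk}+\tilde\xi^*K_{jk}\tilde K^*_{jp}\tilde K^*_{pk}+\chi Y_{jp}Y_{pk}.\tag{8}$$

Since $\Delta$ has mean zero, the quantum step is on average the Schur complement of $1-Y$.

We use the matrix Freedman inequality [11]. Consider a martingale of $N\times N$ matrices with increments of norm at most $\sigma$. The probability that its norm ever exceeds $t$, while both predictable quadratic variations have norm at most $v$, is at most $2N\exp[-t^2/(2v+2\sigma t/3)]$.

Let $M$ be the number of candidates for $p$ at a given step, so that $\sum1/M\le2L$. Suppose that the terms $E$ of an adapted sum satisfy, with conditional averages,

$$\|E\|\le\sigma,\qquad\|\langle E\rangle\|\le\sigma/M,\qquad\|\langle EE^\dagger\rangle\|,\ \|\langle E^\dagger E\rangle\|\le\sigma^2/M .\tag{9}$$

Then all partial sums are $O(L\sigma)$ with high probability, by which we mean outside an event of probability $O(e^{-20L})$. Everything averaged below is bounded by $O(e^{5L})$, so such events change averages by $O(\theta^3)$.

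Call a scalar function of $p$ and $d_p$ *negligible* if it is $E_1+E_2$, where $E_1$ has mean zero over $d_p$ and

$$\sum_p\sup_{d_p}|E_1|^2\lesssim w^3,\qquad\sum_p\sup_{d_p}|E_2|\lesssim w^{3/2}.$$

We write $\simeq$ for equality up to negligible terms. By (9), such terms add up over the whole elimination to $O(Lw^{3/2})$ with high probability.

**One step.** Let $K$ and $\tilde K$ be $w$-regular. By the Cauchy–Schwarz inequality over paths, the entries of $\Theta$ and $\Phi$ are at most $w$, even if every path is taken in absolute value. Put $\kappa_{jk}=|K_{jk}|+|\tilde K_{jk}|$. The numbers $\kappa_{jk}^2$ are at most $4w$ and have row and column sums at most 4. Moreover $|\chi|\lesssim w^{1/2}$ and $|\Delta_{jk}|\lesssim w^{3/2}$. We show that

$$\Theta'_{jk}\simeq\Theta_{jk}+\Delta_{jk}+(\Delta^2)_{jk},\qquad|\Theta'_{jk}-\Theta_{jk}|\lesssim w^{3/2}.\tag{10}$$

The key is a conservation law. For a vector $v$ put $\hat v={\rm diag}(v)$ and $H=K\hat v\tilde K^\dagger-\hat v$. Let $T$ be $1+\xi Ke_pe_p^T$ with row $p$ deleted, so that $K'$ is $TK$ with column $p$ deleted. If $u$ is $Ke_p$ with entry $p$ deleted, then $Te_p=\xi u$ and $TKe_p=d_p^*\xi u$. The terms containing $v_p$ therefore cancel in $TH\tilde T^\dagger$, and

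$$K'\hat v'\tilde K'^\dagger-\hat v'=TH\tilde T^\dagger,$$

where $v'$ is $v$ without entry $p$. The diagonal of the left side is $(Y'-1)v'$. Subtracting its mean over $d_p$, and writing $\Delta v$ for $\Delta v'$, we get

$$(\Delta v)_j=\xi K_{jp}H_{pj}+\tilde\xi^*\tilde K^*_{jp}H_{jp}+\chi Y_{jp}H_{pp}.\tag{11}$$

Since $K$ and $\tilde K$ are contractions,

$$\|H\|\le2\|v\|_\infty,\qquad\|H\|_{\rm HS}^2\le2\,{\rm Re}\,v^\dagger(1-Y)v .\tag{12}$$

Let $r_p(v)$ be the sum of the Euclidean norms of row $p$ and column $p$ of $H$, and let $\varrho_{jp}(v)=|H_{pj}|+|H_{jp}|+w|H_{pp}|$. From (11),

$$\|\Delta v\|_1+w^{-1/2}\|\Delta v\|_2\lesssim r_p(v),\qquad|(\Delta v)_j|\lesssim\kappa_{jp}\varrho_{jp}(v).\tag{13}$$

A column $v$ of $Y$ or of $\Theta$ has $\|v\|_\infty\le w$ and ${\rm Re}\,v^\dagger(1-Y)v\le2w$. For $\Theta$ this follows from $(1-Y)\Theta=Y$. For such columns (12) gives

$$\sum_pr_p(v)^2\lesssim w,\qquad\sum_p\varrho_{jp}(v)^2\lesssim w^2 .\tag{14}$$

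For a basis vector with $k\ne p$ we have $r_p(e_k)\le\kappa_{pk}$. Transposition gives the same bounds for rows.

Now let $R$ be $1+\Theta$ restricted to the sites other than $p$, and let $R'=1+\Theta'$. By (7), $R'^{-1}=R^{-1}-\Delta$, so

$$R'=R+R\Delta R+R\Delta R'\Delta R .$$

In $R\Delta R=\Delta+\Delta\Theta+\Theta\Delta+\Theta\Delta\Theta$ the last three terms have mean zero, and are negligible by (13) and (14). In particular the entries of $R\Delta R$ are $O(w^{3/2})$. By (12) and (13), $R\Delta$ has norm $O(w^{1/2})$ on $\ell^\infty$. The identity $R'-R=R\Delta R+R\Delta(R'-R)$ then gives the second part of (10).

It follows that $|x^TR'y|\le\|x\|_2\|y\|_2+2w\|x\|_1\|y\|_1$. Expand the outer factors of $R\Delta R'\Delta R$ as $1+\Theta$. By (13) and (14), each term with an outer $\Theta$ sums over $p$ to $O(w^{3/2})$. What remains is

$$(\Delta R'\Delta)_{jk}=(\Delta^2)_{jk}+(\Delta\Theta\Delta)_{jk}+O(w^{3/2}\kappa_{jp}\kappa_{pk}),$$

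and the last term is negligible. For the middle term we use

$$|(\Delta\Theta)_{jl}|\lesssim\kappa_{jp}\varrho_{jp}(\Theta e_l),\qquad|\Delta_{lk}|\lesssim\kappa_{lp}\kappa_{pk}\kappa_{lk}+w^{1/2}\kappa_{lp}^2\kappa_{pk}^2 .$$

The Cauchy–Schwarz inequality gives

$$\sum_p|(\Delta\Theta\Delta)_{jk}|\lesssim\Big(\sum_{p,l}\kappa_{jp}^2\kappa_{lp}^2\Big)^{1/2}\Big(\sum_{p,l}\varrho_{jp}(\Theta e_l)^2\kappa_{pk}^2\kappa_{lk}^2\Big)^{1/2}+w^2\lesssim w^{3/2},$$

uniformly in the phases. This proves (10).

**Regularity is preserved.** We show that with high probability $K$ stays $w$-regular at every step. The same then holds for $\tilde K$. Take $\tilde K=K$, so that $Y\ge0$, and stop at the first failure. Up to and including that step, $Y\le\Theta\le2w$ entrywise by (10).

Extend $\Delta$ by zeros to an $N\times N$ matrix. By (12) and (13), $\sum_p\|\Delta v\|_2^2\lesssim w\|v\|_2^2$, and likewise for $\Delta^\dagger$. Thus $\Delta+\Delta^2$ satisfies (9) with $\sigma\lesssim w^{1/2}$. By (10), with high probability the matrix $\Theta_n$ after $n$ steps is the sum of three parts on the remaining sites:

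- the initial matrix, with entries at most $\theta$;
- a matrix of norm $O(Lw^{1/2})$;
- a matrix with entries $O(Lw^{3/2})$.

Let $x,y$ be any nonnegative vectors on these sites with sum at most 1 and entries at most $2w$. Then by (5)

$$x^T\Theta_ny\le\theta+O(Lw^{3/2})\le2\theta .\tag{15}$$

Each entry $K_{jk}$ is a martingale with increments $O(w)$ and conditional variance at most $2(Y^2)_{jk}/M$. Put $Q_n=\sum_{i<n}Y_i^2/M_i$. We apply Freedman's inequality for dyadic values of $v$ between $\theta$ and $O(Lw)$. Since $L^2w^2\le\theta$, with high probability

$$(Y_n)_{jk}\lesssim L\,[\theta+(Q_n)_{jk}]\quad\text{for all }n,j,k .\tag{16}$$

Insert (16) for the first factor of $Y_n^2$. Rows of $Y_i$ and columns of $Y_n$ are admissible in (15) at any time $i\le n$, and $Y_i\le\Theta_i$. Hence

$$(Y_n^2)_{jk}\lesssim L\Big[\theta+\sum_{i<n}\frac1{M_i}\sum_l(Y_i^2)_{jl}(Y_n)_{lk}\Big]\lesssim L^2\theta .$$

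So $Q_n\lesssim L^3\theta$, and $Y_n\lesssim L^4\theta$ by (16). Finally $\Theta=Y+Y^2+Y\Theta Y\lesssim L^4\theta$, which is less than $w$ for large $L$. The failure therefore does not occur.

**Second moments.** For $j,k\in J$, keep from $K$ the rows and columns outside $J$, together with row $j$ and column $k$, both relabelled $o$. This bordered matrix is a contraction and obeys (6). Cutting paths at their visits to $o$ shows that it is $2w$-regular.

Take one bordered matrix of $K$ and one of $\tilde K$, possibly with different $(j,k)$, and call them again $K,\tilde K$. Since $Z_{oo}=Y_{oo}$ and $(Z^2)_{oo}=(Y^2)_{oo}$, the quantity

$$c=\sum_{n\ge2}(Y^n)_{oo}+\sum_{n\ge3}(Z^n)_{oo}=\Theta_{oo}+\Phi_{oo}-2Y_{oo}-(Y^2)_{oo}\tag{17}$$

is unchanged when $\tilde K$ is transposed. Let $\Delta_Z$ be (8) for the pair $K,\tilde K^T$, so that $(\Delta_Z)_{oo}=\Delta_{oo}$. With $\Lambda=Y_{op}(Y^2)_{po}+(Y^2)_{op}Y_{po}$ we have

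$$\begin{aligned}
\Theta'_{oo}-\Theta_{oo}&\simeq\Delta_{oo}+(\Delta^2)_{oo},\\
\Phi'_{oo}-\Phi_{oo}&\simeq\Delta_{oo}+(\Delta_Z^2)_{oo},\\
Y'_{oo}-Y_{oo}&\simeq\Delta_{oo}+Y_{op}Y_{po},\\
(Y'^2)_{oo}-(Y^2)_{oo}&\simeq-Y_{op}Y_{po}+\Lambda+(\Delta^2)_{oo},\\
(\Delta_Z^2)_{oo}&\simeq\Lambda .
\end{aligned}\tag{18}$$

The first two lines are (10). The next two follow from (7). There $(\Delta Y)_{oo}$ and $(Y\Delta)_{oo}$ are negligible by (13) and (14), and the other omitted terms are $O(w^{3/2}(|Y_{op}|+|Y_{po}|))$.

For the last line insert (8). The terms with $\xi\tilde\xi^*$ are $\xi\tilde\xi^*\sum_{l\ne p}(Y_{op}Y_{pl}Y_{lo}+Y_{ol}Y_{lp}Y_{po})\simeq\Lambda$. Those with $\xi^2$ or $\tilde\xi^{*2}$ have mean zero and size $O(w\kappa_{op}\kappa_{po})$. Those with $\chi$ are $O(w^2(|Z_{op}|+|Z_{po}|))$.

Combining the five lines, the noise and the terms $\Lambda$ cancel:

$$c-c'\simeq Y_{op}Y_{po}\simeq(K'_{oo}-K_{oo})(\tilde K'_{oo}-\tilde K_{oo})^* .$$

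At the end of the elimination $c=O(w^2)$. For the martingales $x=K_{oo}$ and $y=\tilde K_{oo}^*$, let $[x,y]$ be the sum of the products of their increments. Then $xy-[x,y]$ is a martingale too. Let $P$ be the initial value of $Y_{oo}+c$. At the end we obtain

$$[x,y]=c_{\rm initial}+O(Lw^{3/2}),\qquad\langle xy\rangle=P+O(Lw^{3/2}),\tag{19}$$

the first relation holding with high probability.

**Fourth moments.** Let $J=\{j,k\}$ with $j\ne k$, and put $x_1=K_{jk}$, $x_2=K_{kj}$, $x_3=\tilde K_{jk}^*$, $x_4=\tilde K_{kj}^*$. With $\mu_{\alpha\beta}=x_\alpha x_\beta-[x_\alpha,x_\beta]$, consider

$$\Psi=\mu_{13}\mu_{24}+\mu_{14}\mu_{23}-x_1x_2x_3x_4 .$$

The increment of $\mu_{\alpha\beta}$ is $x_\alpha\,\delta x_\beta+x_\beta\,\delta x_\alpha$, and the products $\delta x_1\delta x_2$ and $\delta x_3\delta x_4$ have mean zero. The second-order terms in the mean increment of $\Psi$ therefore cancel. The higher terms are $O(w^{5/2}/M)$, because $|x|\lesssim w^{1/2}$, $|\delta x|\lesssim w$ and $\sum_p|\delta x|^2\lesssim w$. So $\langle\Psi\rangle$ changes by $O(Lw^{5/2})$ in total.

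From now on $Y,Z,\Theta,\Phi$ again denote the initial matrices (3). Initially $\Psi=Y_{jk}Y_{kj}$. Inserting (19) in the final value of $\Psi$ gives Wick's rule,

$$\langle x_1x_2x_3x_4\rangle=P_{13}P_{24}+P_{14}P_{23}-Y_{jk}Y_{kj}+O(Lw^{5/2}).\tag{20}$$

Paths with an intermediate visit to $o$, $j$ or $k$ have total weight $O(\theta^2)$. Hence (17) gives

$$P_{13}=\Theta_{jk}+\Omega_{jk}+O(\theta^2),\qquad\Omega_{jk}=\sum_{l,l'}F_{jl}\tilde F^*_{lk}\Phi_{ll'}F_{l'k}\tilde F^*_{jl'} .$$

For fixed $j$, $\Omega_{jk}=(\tilde F^\dagger WF)_{kk}$ with $W_{ll'}=F_{jl}\Phi_{ll'}\tilde F^*_{jl'}$. Since $\|W\|_{\rm HS}\le\theta$,

$$\sum_k|\Omega_{jk}|^2\le\theta^2 .\tag{21}$$

Exchanging $j$ and $k$ gives $P_{24}$. Transposing $\tilde F$, which exchanges $\Theta$ and $\Phi$, gives $P_{14}$ and $P_{23}$.

**The correlation function.** For $J=\{j\}$ the elimination ends with $G_{jj}=1/(1-d_jK_{jj})$. Averaging over $d_j$ and using (19), we find

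$$\langle(G_{jj}-1)(\tilde G_{jj}-1)^*\rangle=(\Theta+\Phi-Y-Y^2)_{jj}+O(Lw^{3/2}).\tag{22}$$

For $J=\{j,k\}$, inverting the final $2\times2$ matrix gives

$$G_{jj}-1=\frac{d_jK_{jj}}{1-d_jK_{jj}}+g_j,\qquad g_j=d_jd_kK_{jk}K_{kj}\,[1+O(w^{1/2})].$$

Here $g_j$ is analytic in both phases and vanishes with either, so it has mean zero over each of them separately. The first term depends only on $d_j$ and has mean zero. The same decomposition holds for $\tilde G_{kk}-1$, so only $g_j\tilde g_k^*$ survives the average over $d_j,d_k$. Thus

$$\langle(G_{jj}-1)(\tilde G_{kk}-1)^*\rangle=\langle x_1x_2x_3x_4\rangle+O(w^{5/2}).\tag{23}$$

Multiply (22) and (23) by $a_jb_j$ and $a_jb_k$ respectively, and sum. The main terms add up to

$${\rm Tr}\,AB(\Theta+\Phi-Y-Y^2)+{\rm Tr}\,(A\Theta B\Theta+A\Phi B\Phi-AYBY)=\mathcal V,$$

apart from terms with $j=k$ of total size $O(\theta^2\|a\|_2\|b\|_2)$. By (21), the terms with $\Omega$ contribute $O(\theta^2(\|a\|_1\|b\|_2+\|a\|_2\|b\|_1))$. We have proved our main result.

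**Theorem.** *Assume (5), and put $\|a\|_\theta=\|a\|_2+\theta^{1/2}\|a\|_1$. Then, with an absolute constant,*

$$\big|\langle X_A\tilde X_B^*\rangle-\mathcal V\big|\lesssim L^{14}\,\theta^{3/2}\,\|a\|_\theta\|b\|_\theta .\tag{24}$$

The natural size of $\mathcal V$ is $\theta\|a\|_\theta\|b\|_\theta$, and the error is smaller by the factor $L^{14}\theta^{1/2}$. For symmetric matrices $Z=Y$, which gives the doubling of the orthogonal class. Partially broken time reversal symmetry is included as well.

Some smallness of $\theta$ is necessary. If $F_0$ is drawn from the Haar measure, $DF_0$ has the form factor $\min(n,N)$, whereas (4) keeps growing with $n$. The formula therefore fails for $N\eta\sim1$, that is, for $\theta\sim1$.

## 3. Correlations in the kicked rotator with random phases

We take the kick $V(y)=\lambda(\cos y-\sin2y)$ of [2,4], with $\log^3N\le\lambda\lesssim N$, and let $D$ replace the kinetic phases. In the momentum basis

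$$(F_0)_{jk}=\frac1N\sum_ye^{-iV(y)-i(j-k)y},$$

where $y$ runs over the $N$ multiples of $2\pi/N$. We put $F=e^{i(\phi+\varepsilon)-\eta}F_0$, $\tilde F=e^{i\phi-\eta}F_0$ and $s=2\eta-i\varepsilon$, with $|s|$ below a small constant.

We need one estimate. Let $\psi$ be a real trigonometric polynomial of degree at most two, whose largest nonconstant coefficient has size $|\psi|\lesssim N$. Then for all integers $n$

$$\Big|\frac1N\sum_ye^{i\psi(y)-iny}\Big|\lesssim|\psi|^{-1/5}.\tag{25}$$

To see this, apply Poisson summation. Frequencies above a large multiple of $N$ contribute $O(N^{-2})$, by two integrations by parts. For the remaining $O(1)$ integrals, split the circle into $O(1)$ arcs, on each of which a derivative of $\psi$ of order 2, 3, 4 or 5 is $\gtrsim|\psi|$. Van der Corput's lemma [12] bounds the integral over an arc with $|\psi^{(r)}|\ge\mu$, $r\ge2$, by $O(\mu^{-1/r})$.

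Since $V''=\lambda\cos y\,(8\sin y-1)$ has simple zeros, orders 2 and 3 suffice for $\psi=-V$. So $|(F_0)_{jk}|^2\lesssim\lambda^{-2/3}$, and the entries of all powers of $Y$ obey the same bound.

The circulant matrix $e^sZ$ has eigenvalues $N^{-1}\sum_ye^{iV(q-y)-iV(y)}$, with $q\in(-\pi,\pi]$ on the same grid. The two harmonics of this phase have amplitudes $2\lambda\sin(q/2)$ and $2\lambda\cos q$, which never vanish together. Hence $\|Z\|\lesssim\lambda^{-1/5}$. The rows and columns of $Z$ have Euclidean norm $O(\lambda^{-1/3})$, so $\Phi_{jk}=O(\lambda^{-2/3})$.

The eigenvalues of $e^sY$ are $\sigma(q)=N^{-1}\sum_ye^{iV(y)-iV(y+q)}$. This phase has size of order $\lambda|q|$, and Taylor expansion gives

$$\sigma(q)=1-\mathcal Dq^2+O(\lambda^3|q|^3),\qquad\mathcal D=\tfrac54\lambda^2,$$

for $\lambda|q|\le c_0$, a small constant. For larger $q$ we have $|\sigma|\lesssim(\lambda|q|)^{-1/5}$ by (25). In that range $|\sigma|$ also stays away from 1, since for bounded $\lambda q$ the sum approaches the average of $e^{-iqV'}$, whose phase is not constant.

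The first five powers in $\Theta$ contribute $O(\lambda^{-2/3})$. The rest has eigenvalues $(e^{-s}\sigma)^6/(1-e^{-s}\sigma)$. For $\lambda|q|\le c_0$ these equal $1/(s+\mathcal Dq^2)$, with error $O(1)$ at $q=0$ and $O(1/\lambda|q|)$ otherwise. For larger $q$ they are $O((\lambda|q|)^{-6/5})$. Summing over $q$ gives $\Theta_{jk}=g(j-k)+O(\lambda^{-2/3})$, where for $|n|\le N/2$

$$g(n)=\frac1N\sum_{q\in2\pi\mathbb Z/N}\frac{e^{iqn}}{s+\mathcal Dq^2}=\frac{\cosh[(N/2-|n|)\sqrt{s/\mathcal D}\,]}{2\sqrt{\mathcal Ds}\,\sinh[(N/2)\sqrt{s/\mathcal D}\,]}.\tag{26}$$

Let $g_0$ be $g(0)$ at $\varepsilon=0$. It is of order $1/(N\eta)+1/(\lambda\sqrt\eta)$. Suppose that

$$\mathcal E=(\log N)^{14}g_0^{1/2}+\lambda^{-2/3}/g_0$$

is small. Then (5) holds with $\theta=2g_0$. Let $A$ project on any set $I$ of $m$ momenta. By (24), the normalized correlation function $C(\varepsilon)=\langle\delta\rho_A(\phi+\varepsilon)\,\delta\rho_A(\phi)\rangle/m^2$ is

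$$C(\varepsilon)=2\,{\rm Re}\Big[\frac{g(0)}m+\frac1{m^2}\sum_{j,k\in I}g(j-k)^2\Big]+O\Big(\mathcal E\Big[\frac{g_0}m+g_0^2\Big]\Big).\tag{27}$$

In the ergodic regime $\eta\ll\mathcal D/N^2$, the term $q=0$ dominates and $g=1/(Ns)+o(g_0)$. In units of the level spacing, with $x=N\varepsilon/2\pi$ and $\gamma=N\eta/\pi$, we obtain for $\mathcal E\to0$

$$C=\frac1\pi\Big[\frac1m\,\frac{\gamma}{\gamma^2+x^2}+\frac1{2\pi}\,\frac{\gamma^2-x^2}{(\gamma^2+x^2)^2}\Big]+o(C(0)).\tag{28}$$

This is the formula of [2,4], now derived from the map itself. For $\lambda\propto N$ it holds uniformly in $m$ throughout $(\log N)^{28}\ll\gamma\ll N^{2/3}$.

In the diffusive regime $\eta\gg\mathcal D/N^2$, let $I$ have diameter much less than $\sqrt{\mathcal D/|s|}$. Then

$$C(\varepsilon)={\rm Re}\Big[\frac1{m\sqrt{\mathcal Ds}}+\frac1{2\mathcal Ds}\Big]+o(C(0))\tag{29}$$

for $(\log N)^{56}\lambda^{-2}\ll\eta\ll\lambda^{-2/3}$. Up to logarithms this reaches the expected localization time $\lambda^2$. Such forms are anticipated by perturbation theory for disordered wires [13].

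The Lorentzian is now the second term, and the first has a tail $|\varepsilon|^{-1/2}$. The structure common to both regimes is $g/m+g^2$. The square is a derivative in (28) only because $g\propto1/s$ there.

## 4. Open maps with algebraic trapping

To model sticking we attach to site $j$ a delay line of $t_j$ states, along which a wave advances by one state per step. At the end of a line it is scattered by $rDF_0$ to the first states of all lines. The fixed factor $0<r<1$ describes escape. We choose

$$(F_0)_{jk}=N^{-1/2}e^{2\pi ijk^3/N},$$

with $N$ a prime congruent to 2 modulo 3, so that $F_0$ is unitary.

Closed paths through any state of line $j$ correspond to closed paths through $j$ for the matrix

$$F(\phi)=r\,{\rm diag}\big(e^{(i\phi-\eta)t_j}\big)F_0 .$$

Section 2 therefore applies to the pair $F(\phi+\varepsilon),F(\phi)$, with $\theta=1/[N(1-r^2)]$. The projector on the first states, which represent the chaotic region, corresponds to $a_j=1$. The full density of states corresponds to $a_j=t_j$. We denote their covariances (2) by $C_{\rm ch}$ and $C_{\rm tot}$.

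Let $t_j\le N^{1/5}$, and let the fraction of lines of length $t$ tend to $t^{-\nu}/\zeta(\nu)$, where $1<\nu<3$ and $\nu\ne2$. We take $N\to\infty$ at fixed $\eta>0$. The error in (24) is then $O(L^{14}N^{-1/10})$.

The Cooperon sum in (4) vanishes in this limit. Indeed, $Z$ equals $(Z_0)_{jk}=N^{-1}e^{2\pi i(jk^3-kj^3)/N}$ multiplied on both sides by diagonal contractions. Weil's bound $2\sqrt N$ for complete cubic exponential sums [14], applied to the off-diagonal entries of $Z_0Z_0^\dagger$, gives $\|Z\|^2\le3N^{-1/2}$. Since $t_je^{-\eta t_j}$ is bounded, $AZ$ and $ZA$ have bounded Hilbert–Schmidt norm. Each trace of order $n$ is thus $O(\|Z\|^{n-2})$.

The matrix $Y_{jk}=r^2e^{-st_j}/N$ has rank one, so the remaining sum is explicit. With

$$f(s)=\frac{r^2}{\zeta(\nu)}\sum_{t\ge1}t^{-\nu}e^{-st},\qquad u=\frac f{1-f},$$

the limits are

$$C_{\rm ch}=2\,{\rm Re}\,(u+u^2),\qquad C_{\rm tot}=2\,{\rm Re}\Big[\frac{f''}{1-f}+\frac{f'^2}{(1-f)^2}\Big].\tag{30}$$

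Near $s=0$ the polylogarithm $\sum t^{-\nu}e^{-st}$ equals $\Gamma(1-\nu)s^{\nu-1}$ plus an analytic function with real coefficients. Letting $\eta\to0$, we find for small $\varepsilon\neq0$

$$C_{\rm ch}(\varepsilon)-C_{\rm ch}(0)\sim\frac{2r^2(1+r^2)\Gamma(1-\nu)}{(1-r^2)^3\zeta(\nu)}\cos\frac{\pi(\nu-1)}2\;|\varepsilon|^{\nu-1},\tag{31}$$

$$C_{\rm tot}(\varepsilon)\sim\frac{2r^2\,\Gamma(3-\nu)}{(1-r^2)\zeta(\nu)}\cos\frac{\pi(3-\nu)}2\;|\varepsilon|^{\nu-3}.\tag{32}$$

The coefficient in (31) is negative. For initial states in the chaotic region we thus obtain the exponent $\nu-1$ of the cusp discussed in [2,15]. It is also the exponent of the probability of a delay longer than $t$, as in [16]. The full density of states has a divergence instead.

The function $u$ is the Laplace transform of the classical probability $P(t)$ of being back in the chaotic region at time $t$. By (30), the form factor of the cross section is $P+P*P$, with a convolution in time. The ansatz of [2] multiplies the random matrix form factor by the decay law, which gives $tP(t)$ below the Heisenberg time.

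The convolution is proportional to $tP(t)$ for exponential decay, but not for algebraic decay. The ansatz has the tail $t^{1-\nu}$, whereas the singularities (31) and (32) correspond to $t^{-\nu}$ and $t^{2-\nu}$. In this time range it therefore describes neither observable.

## 5. Final remarks

For overlapping resonances, (24) replaces the statistical assumptions of [2] and the diagonal approximation of [3,4] by a condition on the classical Markov chain. The familiar line shape, its diffusive counterpart and the algebraic singularities all follow from this one estimate.

The random phases are essential to the proof, and we make no claim for the deterministic kicked rotator or for a single realization of the phases. The observables must be diagonal in the basis of the phases. Widths equal to the level spacing, as used in the numerical data of [2], lie outside (5). The error bound is most useful when the Green function is of order $\theta$ across the support of the observable. We have not optimized the powers of the logarithm.
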